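# An elementary proof that the Calkin algebra is $\aleph_1$-universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah, Hirshberg and Vignati proved that every C\*-algebra of density character at most $\aleph_1$ embeds into the Calkin algebra. We give a short, self-contained proof. It uses no Ext or KK-theory, Cuntz algebras, completely positive maps or model theory, and it does not assume Voiculescu's theorem. The idea is to choose representations of the separable subalgebras that agree up to approximate conjugation by unitaries of the form "identity plus compact". At limit ordinals these representations can be made to converge in norm.

## 1. Introduction

Let $H$ be the separable infinite-dimensional Hilbert space, and let $q\colon\mathcal B(H)\to\mathcal Q(H)=\mathcal B(H)/\mathcal K(H)$ be the quotient map onto the Calkin algebra. We prove the following result in ZFC.

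**Theorem** (Farah–Hirshberg–Vignati [FHV, Theorem A]). *Every C\*-algebra of density character at most $\aleph_1$ embeds into $\mathcal Q(H)$. Therefore the Continuum Hypothesis implies that $\mathcal Q(H)$ is an $\aleph_1$-universal C\*-algebra.*

Here *$\aleph_1$-universal* means of density character $\aleph_1$ and containing a copy of every C\*-algebra of density character at most $\aleph_1$. As in [FHV], our embedding is unital if the algebra is unital, and on each separable subalgebra it lifts to a \*-homomorphism into $\mathcal B(H)$.

### Previous work

The natural approach is to write the algebra as an increasing union of separable subalgebras and to extend an embedding step by step. Voiculescu's theorem [V] extends any embedding that lifts to a representation. The difficulty is at limit ordinals, because a union of liftable embeddings need not lift.

In [FHV] the algebra is first enlarged so that this obstruction vanishes. That proof has four ingredients.

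1. The algebra embeds into a simple, purely infinite, $\mathcal O_2$-stable algebra of the same density character. This uses continuous model theory or Cuntz–Pimsner algebras.
2. The invertible part of Ext vanishes for separable algebras of this kind. This uses the homotopy invariance of that group and the asymptotic innerness of unital endomorphisms of $\mathcal O_2$.
3. Completely positive liftability passes to inductive limits. This uses Arveson's extension theorem and quasicentral approximate units.
4. Voiculescu's theorem handles the successor steps.

I know of no other proof in ZFC, and recent papers such as [AFT] quote the theorem from [FHV]. Farah, Katsimpas and Vaccaro [FKV] showed by forcing that Martin's Axiom gives an embedding of every C\*-algebra of density character less than $2^{\aleph_0}$.

### What is new

The contribution is the proof, and chiefly its inductive hypothesis, (1) below. This hypothesis is stronger than agreement modulo the compact operators, and it reduces the limit step to the convergence of a Cauchy sequence. Ingredients 1–3 are then unnecessary, and we work with the given algebra itself (Section 2).

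The successor step needs a sharpened form of Voiculescu's theorem, Proposition 1. We prove it directly, by composing finite-rank rotations (Section 3). The only tools are Mazur's theorem on convex combinations and Glimm's lemma on vector states, whose short proof is in the appendix. Thus Section 3 and the appendix replace the proof of ingredient 4, which [FHV] quotes, and Section 2 replaces everything else.

### Credit

The relation $\approx$ below is the sequential version of the *proper asymptotic unitary equivalence* of Dadarlat and Eilers [DE]. I do not claim Proposition 1 as a new statement, since it can also be deduced through KK-theory from [DE, Theorems 3.11 and 3.12].

Combining Glimm's lemma with quasicentral cut-offs follows Arveson's proof of Voiculescu's theorem [A]. Such cut-offs are used to produce unitaries of the form "identity plus compact" in [GS, Section 4]. Both of our convergence arguments are variants of Elliott's intertwining argument; compare [R, Section 2.3].

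## 2. Proof of the theorem

Throughout, $B$ is a separable unital C\*-algebra. Representations are unital and act on separable Hilbert spaces.

A representation $\rho$ of $B$ is *ample* if $\rho(b)$ is compact only for $b=0$. Equivalently, $q\circ\rho$ is injective, and hence isometric. A countably infinite multiple of a faithful representation is ample, so $B$ has an ample representation on $H$. Restrictions of ample representations to unital subalgebras are ample.

**Definition.** For representations $\rho,\sigma$ of $B$ on the same Hilbert space, write $\rho\approx\sigma$ if there are unitaries $u_n\in 1+\mathcal K$ such that
$$\|u_n\sigma(b)u_n^*-\rho(b)\|\to0\qquad\text{for all } b\in B.$$

This relation has three elementary properties.

* **(a)** It is an equivalence relation, and its classes are closed under pointwise norm convergence.
* **(b)** It is preserved by restricting to a unital subalgebra, and by conjugating both sides by the same unitary.
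* **(c)** If $\rho\approx\sigma$, then $q\circ\rho=q\circ\sigma$.

Properties (b) and (c) are immediate. For (a), metrize pointwise convergence by $\sum_j2^{-j}\|\rho(b_j)-\sigma(b_j)\|$, where $(b_j)$ is dense in the unit ball of $B$. The unitaries in $1+\mathcal K$ form a group acting by isometries, and $\rho\approx\sigma$ says that $\rho$ is in the orbit closure of $\sigma$. The orbit closures of an isometric group action partition the space.

**Proposition 1.** *If $\rho$ and $\sigma$ are ample representations of $B$, then $U\sigma U^*\approx\rho$ for some unitary $U$.*

The unitary $U$ is not required to lie in $1+\mathcal K$. We prove the proposition in Section 3.

**Proof of the Theorem.** Let $A$ have density character at most $\aleph_1$. Adjoining a unit if necessary, assume that $A$ is unital and nonzero. Let $\{a_\gamma:\gamma<\omega_1\}$ be dense in $A$, with repetitions allowed, and put
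$$A_\alpha=\mathrm C^*(1,\ a_\gamma:\gamma<\alpha)\qquad(\alpha<\omega_1).$$
These algebras are separable and increasing. Every countable subset of $\omega_1$ is bounded, so every separable subset of $A$ lies in some $A_\alpha$. In particular $A=\bigcup_\alpha A_\alpha$.

We recursively construct ample representations $\rho_\beta$ of $A_\beta$ on $H$ such that
$$\rho_\beta|_{A_\alpha}\approx\rho_\alpha\qquad\text{whenever }\alpha<\beta<\omega_1. \tag{1}$$
Let $\rho_0$ be the scalar representation of $A_0=\mathbb C1$.

*Successor step.* Take any ample representation $\sigma$ of $A_{\alpha+1}$ on $H$. Proposition 1 gives a unitary $U$ with $(U\sigma U^*)|_{A_\alpha}\approx\rho_\alpha$. Put $\rho_{\alpha+1}=U\sigma U^*$. Then (1) holds by (a) and (b).

*Limit step.* Let $\beta<\omega_1$ be a limit ordinal, and choose $\alpha_1<\alpha_2<\cdots$ with supremum $\beta$. Choose increasing finite sets $F_n\subseteq A_{\alpha_n}$ with union $\{a_\gamma:\gamma<\beta\}$.

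We define representations $\sigma_n\approx\rho_{\alpha_n}$ of $A_{\alpha_n}$, starting with $\sigma_1=\rho_{\alpha_1}$. Given $\sigma_n$, we have $\sigma_n\approx\rho_{\alpha_{n+1}}|_{A_{\alpha_n}}$ by (1). So some conjugate $\sigma_{n+1}$ of $\rho_{\alpha_{n+1}}$ by a unitary in $1+\mathcal K$ satisfies
$$\|\sigma_{n+1}(a)-\sigma_n(a)\|<2^{-n}\qquad(a\in F_n).$$
Hence $\lim_n\sigma_n(a)$ exists in norm for each generator $a=a_\gamma$ with $\gamma<\beta$, and so on the unital \*-algebra they generate. The limit is a contractive unital \*-homomorphism, so it extends to a representation $\rho_\beta$ of $A_\beta$.

Fix $\alpha<\beta$. For large $n$ we have $\sigma_n|_{A_\alpha}\approx\rho_\alpha$. These representations converge to $\rho_\beta|_{A_\alpha}$ on the generators of $A_\alpha$, hence pointwise on $A_\alpha$. So (1) follows from (a). By (c), $q\circ\rho_\beta$ is isometric on the dense subalgebra $\bigcup_{\alpha<\beta}A_\alpha$ of $A_\beta$. Thus $\rho_\beta$ is ample.

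*Conclusion.* By (1) and (c), the unital embeddings $q\circ\rho_\alpha\colon A_\alpha\to\mathcal Q(H)$ extend one another. Their union is a unital embedding of $A$ into $\mathcal Q(H)$, and it lifts to $\rho_\alpha$ on each $A_\alpha$.

In particular $\mathcal Q(H)$ contains a copy of $c_0(\omega_1)$, so it is nonseparable. Its cardinality is $2^{\aleph_0}$. Under the Continuum Hypothesis its density character is therefore $\aleph_1$, and it is $\aleph_1$-universal. ∎

## 3. Proof of Proposition 1

We use the following classical fact, proved in the appendix.

**Glimm's lemma** [G]. *Let $\rho$ be an ample representation of $B$ on $H$, let $\varphi$ be a state of $B$, and let $Y\subseteq H$ be a finite-dimensional subspace. There are unit vectors $\xi_k\perp Y$ such that $\langle\rho(b)\xi_k,\xi_k\rangle\to\varphi(b)$ for all $b\in B$.*

Fix an ample representation $\rho$ of $B$ on $H$ and any representation $\sigma$ of $B$ on a Hilbert space $L$. Put $\tau=\rho\oplus\sigma$, and regard $H$ and $L$ as subspaces of $H\oplus L$. The next lemma rotates one vector of $L$ into $H$ while barely moving $\tau$.

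**Lemma 2.** *Let $X\subseteq H$ be a finite-dimensional subspace, let $\eta\in L$, let $F\subseteq B$ be finite, and let $\varepsilon>0$. There is a unitary $v\in1+\mathcal K(H\oplus L)$ such that*
$$v|_X=\mathrm{id}_X,\qquad v^*\eta\in H,\qquad \|[v,\tau(b)]\|<\varepsilon\quad(b\in F).$$

**Proof.** We may assume that $\|\eta\|=1$ and $F=F^*$. Put $\delta=\varepsilon/(2\pi)$ and $D=\sigma(B)\eta$.

*Step 1: a finite-rank cut-off.* Choose increasing finite-dimensional subspaces of $D$ that contain $\eta$ and have dense union in $D$. Their projections $P_n$ converge strongly to the projection onto $\overline D$, which commutes with $\sigma(B)$. So for each $b$, the bounded sequence $[P_n,\sigma(b)]$ tends to $0$ in the weak operator topology. It then tends to $0$ weakly in the Banach space $\mathcal K(L)$, whose dual is the trace class.

By Mazur's theorem, applied in $\mathcal K(L)^F$, some finite convex combination $e$ of the $P_n$ satisfies
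$$\|[e,\sigma(b)]\|<\delta\qquad(b\in F). \tag{2}$$
Note that $0\le e\le1$, that $e\eta=\eta$, and that $eL$ is a finite-dimensional subspace of $D$.

*Step 2: a copy of its range inside $H$.* Let $E\subseteq D$ be the finite-dimensional space spanned by $eL$ and $\sigma(F)eL$. Choose a linear map $\zeta\mapsto c_\zeta$ from $E$ to $B$ with $\sigma(c_\zeta)\eta=\zeta$.

Apply Glimm's lemma to the state $\langle\sigma(\cdot)\eta,\eta\rangle$ and the finite-dimensional space $Y$ spanned by the subspaces $\rho(c_\zeta)^*X$, $\zeta\in E$. We obtain unit vectors $\xi_k\perp Y$ with
$$\|\rho(a)\xi_k\|\to\|\sigma(a)\eta\|\qquad(a\in B).$$
Define linear maps $T_k\colon E\to H\ominus X$ by $T_k\zeta=\rho(c_\zeta)\xi_k$. Taking $a=c_\zeta$, and then $a=bc_\zeta-c_{\sigma(b)\zeta}$, gives
$$\|T_k\zeta\|\to\|\zeta\|\quad(\zeta\in E),\qquad \|\rho(b)T_k\zeta-T_k\sigma(b)\zeta\|\to0\quad(\zeta\in eL,\ b\in F).$$
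Since $E$ is finite-dimensional, $T_k^*T_k\to1_E$ in norm. So for large $k$ the map $V_k=T_k(T_k^*T_k)^{-1/2}$ is an isometry from $E$ into $H\ominus X$, and $\|V_k-T_k\|\to0$. Fix $V=V_k$ with $k$ so large that
$$\|(\rho(b)V-V\sigma(b))e\|<\delta\qquad(b\in F). \tag{3}$$

*Step 3: the rotation.* Extend $V$ and $e$ by zero to operators on $H\oplus L$, and put
$$x=Ve,\qquad s=x-x^*,\qquad v=\exp(\tfrac\pi2s).$$
The operator $s$ is skew-adjoint and has finite rank, so $v$ is a unitary in $1+\mathcal K$.

Since $x$ vanishes on $H$ and has range in $H\ominus X$, we have $sX=0$. Hence $v$ fixes $X$ pointwise.

Next, $s\eta=V\eta$ and $sV\eta=-\eta$. On the span of these two vectors $s^2=-1$, so $v=s$ there. Thus $v^*\eta=-V\eta\in H$.

Finally, for $b\in F$, the operator
$$[\tau(b),x]=(\rho(b)V-V\sigma(b))e+V[\sigma(b),e]$$
has norm less than $2\delta$, by (2) and (3). Since $F=F^*$, it follows that $\|[s,\tau(b)]\|<4\delta$. The derivative of $t\mapsto\exp(ts)\tau(b)\exp(-ts)$ has constant norm $\|[s,\tau(b)]\|$. Therefore
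$$\|[v,\tau(b)]\|=\|v\tau(b)v^*-\tau(b)\|<\tfrac\pi2\cdot4\delta=\varepsilon.\qquad∎$$

**Proof of Proposition 1.** We first find a unitary $W\colon H\to H\oplus L$ with
$$W\rho W^*\approx\tau. \tag{4}$$

Let $(b_n)$, $(\xi_n)$ and $(\zeta_n)$, $n\geq1$, be dense sequences in $B$, $H$ and $H\oplus L$, respectively. Starting from $w_0=1$ and $X_0=\{0\}$, we construct unitaries $w_n\in1+\mathcal K(H\oplus L)$ and increasing finite-dimensional subspaces $X_n\subseteq H$ such that

* **(i)** $w_n=w_{n-1}$ on $X_{n-1}$;
* **(ii)** $\xi_n\in X_n$ and $\zeta_n\in w_nX_n$;
* **(iii)** $\|w_n\tau(b_j)w_n^*-w_{n-1}\tau(b_j)w_{n-1}^*\|<2^{-n}$ for $j\le n$.

At stage $n$, write $w_{n-1}^*\zeta_n=\xi+\eta$ with $\xi\in H$ and $\eta\in L$. Apply Lemma 2 to $X_{n-1}+\mathbb C\xi$, $\eta$, $\{b_1,\dots,b_n\}$ and $2^{-n}$, and put $w_n=w_{n-1}v$. Then $w_n^*\zeta_n=\xi+v^*\eta$ lies in $H$. Let $X_n$ be the span of $X_{n-1}$, $\xi_n$ and $w_n^*\zeta_n$. This gives (i)–(iii).

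By (i) and (ii), the isometries $w_n|_H$ are eventually constant on each vector of a dense subspace of $H$. So they converge strongly to an isometry $W\colon H\to H\oplus L$. Its range contains every $\zeta_n$, so $W$ is unitary.

By (iii), the norm limit $\tau'(b)=\lim_nw_n\tau(b)w_n^*$ exists for all $b\in B$. It defines a representation with $\tau'\approx\tau$. For $\xi\in H$,
$$\tau'(b)W\xi=\lim_n\,(w_n\tau(b)w_n^*)\,w_n\xi=\lim_nw_n\rho(b)\xi=W\rho(b)\xi.$$
Thus $\tau'=W\rho W^*$, which proves (4).

If $\sigma$ is also ample, we may exchange the roles of the two summands. This gives a unitary $W'\colon L\to H\oplus L$ with $W'\sigma W'^*\approx\tau$. By (a) and (b), the unitary $U=W^*W'$ satisfies $U\sigma U^*\approx\rho$. ∎

## Appendix. Proof of Glimm's lemma

We recall the standard argument for completeness. For a unit vector $\xi$, put $\varphi_\xi=\langle\rho(\cdot)\xi,\xi\rangle$. For a finite-dimensional subspace $Y\subseteq H$, let $S_Y$ be the weak\* closure of $\{\varphi_\xi:\xi\perp Y,\ \|\xi\|=1\}$, and let $S=\bigcap_YS_Y$. The state space of $B$ is compact and metrizable, so it suffices to show that $S$ contains every state.

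*The set $S$ is convex.* Let $\psi,\psi'\in S$ and $0\le t\le1$. Fix $Y$ and a finite set $F=F^*\subseteq B$ containing $1$. Choose a unit vector $\xi\perp Y$ with $\varphi_\xi$ as close as desired to $\psi$ on $F$. Then choose a unit vector $\xi'$, orthogonal to $Y$ and to $\rho(F)\xi$, with $\varphi_{\xi'}$ as close as desired to $\psi'$ on $F$. The unit vector $\sqrt t\,\xi+\sqrt{1-t}\,\xi'$ is orthogonal to $Y$, and its state agrees with $t\varphi_\xi+(1-t)\varphi_{\xi'}$ on $F$. Hence $t\psi+(1-t)\psi'\in S_Y$ for every $Y$.

*For each $b\ge0$, some $\psi\in S$ has $\psi(b)=\|b\|$.* The compression of $\rho(b)$ to $Y^\perp$ is a finite-rank perturbation of $\rho(b)$. Since $q\circ\rho$ is isometric, this compression has norm $\|b\|$. So the compact sets $\{\psi\in S_Y:\psi(b)=\|b\|\}$ are nonempty. They decrease as $Y$ grows, so they have a common point.

Suppose a state $\varphi$ lies outside the compact convex set $S$. The Hahn–Banach theorem gives a self-adjoint $b$ with $\varphi(b)>\max_{\psi\in S}\psi(b)$. Adding a scalar, we may assume $b\ge0$. Then $\varphi(b)>\|b\|$, which is impossible. ∎

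## References

[AFT] V. Alekseev, I. Farah and A. Thom, *Ulam stability for classes of nuclear C\*-algebras*, arXiv:2606.03757 (2026).

[A] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977), 329–355.

[DE] M. Dadarlat and S. Eilers, *Asymptotic unitary equivalence in KK-theory*, K-Theory 23 (2001), 305–322.

[FHV] I. Farah, I. Hirshberg and A. Vignati, *The Calkin algebra is $\aleph_1$-universal*, Israel J. Math. 237 (2020), 287–309; arXiv:1707.01782.

[FKV] I. Farah, G. Katsimpas and A. Vaccaro, *Embedding C\*-algebras into the Calkin algebra*, Int. Math. Res. Not. (2021); arXiv:1810.00255.

[GS] J. Gabe and G. Szabó, *The stable uniqueness theorem for equivariant Kasparov theory*, arXiv:2202.09809.

[G] J. Glimm, *A Stone–Weierstrass theorem for C\*-algebras*, Ann. of Math. (2) 72 (1960), 216–244.

[R] M. Rørdam, *Classification of nuclear, simple C\*-algebras*, in Encyclopaedia Math. Sci. 126, Springer, 2002.

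[V] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976), 97–113.
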